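\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Multiplicity Fluctuations at Small Transverse Momentum and Quark Recoil in DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factorial moments of partons with $p_t<p_t^{cut}$ are calculated in the double leading log approximation (DLLA), including the recoil of the radiating quark. The Poisson limit, against which the ZEUS and OPAL data were tested, does not hold for the photon axis or for the thrust axis. The moments exceed unity at the smallest cut, and at high energy they rise as the cut approaches the cascade cut-off. For any fixed cut they tend to $\Gamma(1+q/2)/\Gamma(3/2)^q$, the moments of a Rayleigh distribution.
\end{abstract}

\section{Introduction}

Counting soft particles in a cylinder around the jet axis tests colour coherence together with local parton-hadron duality (LPHD) \cite{lphd}. The distribution of the number $n$ of particles with $p_t<p_t^{cut}$ is described by the normalized factorial moments
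\begin{equation}
F_q=\frac{\langle n(n-1)\cdots(n-q+1)\rangle}{\langle n\rangle^q}.
\end{equation}
For a jet of energy $E$ and opening angle $\Theta$, with cascade cut-off $Q_0$, put $Y=\ln(E\Theta/Q_0)$ and $X=\ln(p_t^{cut}/Q_0)$. Lupia, Ochs and Wosiek \cite{low} found in the DLLA that
\begin{equation}
F_q\simeq 1+\frac{q(q-1)}{6}\,\frac{X}{Y},\qquad X\ll Y,
\label{old}
\end{equation}
so that soft gluons become Poissonian. ZEUS \cite{proc,zeus} and OPAL \cite{opal} measured moments which instead rise below $p_t^{cut}\approx1$~GeV, and reported a qualitative failure of QCD+LPHD. To my knowledge Eq.~(\ref{old}) is still the analytic prediction for this observable.

Equation (\ref{old}) neglects the deflection of the quark by the gluons it emits. It is shown below that this deflection changes $F_q$ at leading order. The generating function with recoil is given in Eq.~(\ref{G}), the replacement for Eq.~(\ref{old}) in Eq.~(\ref{small}), and the parameter-free high-energy limit in Eq.~(\ref{ray}).

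The mechanism is known from event shapes. Dokshitzer, Marchesini and Salam \cite{dms} observed that the plateau of soft particles around the thrust axis ends at the Sudakov-distributed quark angle, and used this to obtain the power correction to the jet broadening. Dasgupta and Salam \cite{ds} treated the photon axis in deep-inelastic scattering (DIS). What is new here is the effect of the fluctuating plateau length on the multiplicity distribution, including all secondary branchings.

\section{Parton cascade and the jet axis}

Consider the angular-ordered cascade \cite{mw,book} in small-angle kinematics. A parton of energy $\omega$, direction $\vec u$ and colour factor $C$ splits at an angle $\theta$, smaller than that of the preceding splitting, with probability
\[
\frac{\alpha_s(k_t)}{\pi}\,P(z)\,dz\,\frac{d\theta}{\theta},\qquad k_t=z(1-z)\omega\theta>Q_0 .
\]
Here $z\le1/2$ is the energy fraction of the softer daughter, and $P(z)=2C/z+O(1)$, where the pole describes gluon emission. The daughters have directions $\vec u+(1-z)\theta\vec e$ and $\vec u-z\theta\vec e$, with $\vec e$ a random unit vector. Energy and transverse momentum are therefore conserved.

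Following the harder daughter from the start defines the leading parton. As in Ref.~\cite{low}, it is not counted. Its emissions are called primary. From now on $C$ is the colour factor of the initial parton, and $r=C_A/C\ge1$.

Two axes are labelled by the number $h$ of hemispheres which contribute to the recoil.
\begin{itemize}
\item $h=1$: the total momentum of the jet. This is the initial parton direction, or the thrust axis of the hemisphere.
\item $h=2$: the photon axis of the Breit frame. The incoming quark emits an independent set of gluons with the same double-logarithmic density, and the current jet balances their transverse momentum \cite{ds}. These gluons are not counted.
\end{itemize}
A third choice is the final direction of the leading parton, which is a winner-take-all axis \cite{wta}.

Describe an emission by $\eta=\ln(\Theta/\theta)$ and its hardness $\kappa=\ln(k_t/Q_0)$, and define
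\[
a(\kappa)=\frac{2C\alpha_s(Q_0e^\kappa)}{\pi},\qquad
A(\kappa)=\int_0^\kappa a(\kappa')\,d\kappa',
\]
\[
B(\ell)=\int_0^\ell a(Y-x)\,dx,\qquad
R(\ell)=\int_0^\ell x\,a(Y-x)\,dx .
\]
The DLLA is the limit $\epsilon\to0$ with $\epsilon X$ and $\epsilon Y$ fixed and $\alpha_s(Q_0e^\kappa)=\epsilon^2f(\epsilon\kappa)$, for a positive, continuously differentiable $f$. In this limit the distribution of $n$, and each of its moments, is given by three rules.
\begin{enumerate}
\item[(a)] The primaries form a Poisson process of density $a(\kappa)\,d\eta\,d\kappa$ in the triangle $\eta,\kappa>0$, $\eta+\kappa<Y$. A gluon of hardness $\kappa$ radiates independently in the same way, with $Y$ replaced by $\kappa$, $a$ by $ra$, and $\eta$ measured from its own emission angle.
\item[(b)] Let $\kappa_*$ be the largest primary hardness in the $h$ hemispheres, or $0$ if there is no emission. The recoil angle is $\theta_q=\Theta e^{-L}$ with $L=Y-\kappa_*$. By (a),
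\begin{equation}
{\rm Prob}(L>\ell)=e^{-hR(\ell)},\qquad 0\le\ell<Y .
\label{sud}
\end{equation}
\item[(c)] A parton of energy $\omega$ in the jet of a primary $j$, including $j$ itself, is counted if
\begin{equation}
\ln(\omega\theta_j/Q_0)<X-(\eta_j-L)_+ ,
\label{count}
\end{equation}
where $x_+=\max(x,0)$.
\end{enumerate}
For the winner-take-all axis, $L$ is replaced by $Y$ in (c). This gives the calculation of Ref.~\cite{low}.

\medskip\noindent{\it Derivation.}
The splitting rate of a parton per unit of $\epsilon\eta$ is bounded uniformly in $\epsilon$, and $\epsilon\eta$ has a bounded range. The total multiplicity is thus dominated by that of an $\epsilon$-independent Yule process, which has all moments. It is therefore enough to prove the rules with probability tending to one.

The expected number of splittings with $z>e^{-1/\sqrt\epsilon}$ is $O(\sqrt\epsilon)$. For the other splittings, the rate equals that in (a) up to a factor $1+o(1)$, and the phase-space boundaries agree up to $o(1)$. This proves (a).

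The limiting cascade has finitely many emissions, continuously distributed in $(\epsilon\eta,\epsilon\kappa)$. With probability tending to one, all angles and transverse momenta which have to be compared, with each other or with the cut, differ by factors larger than $e^{1/\sqrt\epsilon}$. Each vector sum can then be replaced by its largest term.

Relative to the axis, the direction of a descendant of $j$ is a sum of three kinds of terms:
\begin{itemize}
\item recoils of size $k_{t,i}/E$, from earlier primaries and, for $h=2$, from the other hemisphere;
\item the angle $\theta_j$;
\item later deflections, all much smaller than $\theta_j$.
\end{itemize}
If the hardest emission is among those of the first kind, the sum has size $\max(\theta_j,\theta_q)$. Otherwise the hardest emission is $j$ or a later primary. Then $\theta_q=z_*\theta_*\ll\theta_j$, and the result is the same. Hence $p_t=\omega\max(\theta_j,\theta_q)$, which is (c). For the winner-take-all axis the terms of the first kind cancel, and $p_t=\omega\theta_j$.

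\section{Multiplicity distribution with a $p_t$ cut}

Let $N(\kappa,\mu)$ be the number of partons with $\ln(\omega\theta/Q_0)<\mu$ in a gluon jet of hardness $\kappa$ and opening angle $\theta$. Write $g(\kappa,\mu)=\langle u^N\rangle$, and let $\tilde g$ be the same function with the initial gluon not counted. By rule (a),
\begin{equation}
g=u^{\vartheta(\mu-\kappa)}\tilde g,\qquad
\ln\tilde g(\kappa,\mu)=r\int_0^\kappa\! d\kappa'\,a(\kappa')\int_0^{\kappa-\kappa'}\!\! d\eta\,\big[g(\kappa',\mu-\eta)-1\big],
\label{g}
\end{equation}
where $\vartheta$ is the step function and $g=1$ for $\mu\le0$. These functions generate the spherically cut moments of Ref.~\cite{low}, which do not depend on the axis.

For $h=1,2$ and any $X$ and $Y$, the generating function of $n$ is
\begin{align}
\langle u^n\rangle=e^{-hR(Y)}+\int_0^Y\! d\ell\;&R'(\ell)\,e^{-hR(\ell)}\,\big[g(Y-\ell,X)+h-1\big]\;\tilde g(Y-\ell,X)^{1/r}\nonumber\\
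&\times\exp\Big\{\ell\int_0^{Y-\ell}\! d\kappa\,a(\kappa)\,[g(\kappa,X)-1]\Big\}.
\label{G}
\end{align}

\noindent{\it Derivation.}
The first term is the probability of no emission. Otherwise fix $L=\ell$, which has density $hR'e^{-hR}$.

The hardest emission lies in the observed hemisphere with probability $1/h$. It has $\eta<\ell$ by kinematics, so its threshold in Eq.~(\ref{count}) is $X$. This gives the factor $(g+h-1)/h$.

The remaining primaries are Poissonian in the region $\kappa<Y-\ell$. Those with $\eta<\ell$ have threshold $X$ and give the exponential. Those with $\eta=\ell+x$ fill the triangle $x+\kappa<Y-\ell$ and have threshold $X-x$. By Eq.~(\ref{g}) they give $\tilde g^{1/r}$. This proves Eq.~(\ref{G}).

\medskip
As a check, take $X\ge Y$ and put $\psi(\ell)=\int_0^{Y-\ell}d\kappa\,a(\kappa)(Y-\kappa)[g(\kappa,X)-1]$. The integrand of Eq.~(\ref{G}) is then $-\frac{d}{d\ell}e^{\psi-hR}$. The result is $e^{\psi(0)}$, the standard generating function in full phase space \cite{book}.

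\section{Factorial moments at small $p_t^{cut}$}

Let $M_0=1$ and $M_q=\langle L^q\rangle=q\int_0^Y\ell^{q-1}e^{-hR(\ell)}d\ell$. For fixed or running coupling, at any energy and for $X\to0$,
\begin{equation}
F_q=\frac{M_q}{M_1^q}\,\big[1+s_qX+O(X^2)\big],\qquad s_q=q(\tau_q-\tau_1),
\label{small}
\end{equation}
where
\begin{equation}
M_q\tau_q=\frac{3+r(q-1)}{6}\,M_{q-1}-Y^{q-1}e^{-hR(Y)}-\frac{rq}{2}\int_0^Y\ell^{q-1}B(\ell)\,e^{-hR(\ell)}d\ell .
\label{tau}
\end{equation}
Since $L$ is not constant, Jensen's inequality gives $M_q/M_1^q>1$ for all $q\ge2$. The Poisson limit is never reached.

\medskip\noindent{\it Derivation.}
First estimate the gluon jets. Let $m_k$ and $\tilde m_k$ be the factorial moments generated by $g$ and $\tilde g$, and let $c_k$ be the factorial cumulants generated by $\tilde g$. Equation (\ref{g}) gives
\[
m_k=\tilde m_k+k\,\vartheta(\mu-\kappa)\,\tilde m_{k-1},\qquad
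c_k(\kappa,\mu)=r\!\int\! d\kappa'd\eta\;a(\kappa')\,m_k(\kappa',\mu-\eta).
\]
For $\mu\le X$ the integrand vanishes at $\eta>X$, and its step-function term is confined to an area of at most $X^2/2$. Taking suprema over $\kappa\le Y$ and $\mu\le X$,
\[
\sup c_k\le{\rm const}\,\big(X\sup\tilde m_k+X^2\sup\tilde m_{k-1}\big).
\]
The moment $\tilde m_k$ equals $c_k$ plus products of lower cumulants of total order $k$. Induction on $k$ then gives, for $0<\mu\le X$,
\begin{equation}
\tilde m_k=O(X^{2k}),\qquad \tilde m_1=\tfrac12\,r\,a(0)\min(\kappa,\mu)^2+O(X^3).
\label{est}
\end{equation}

Call a primary hard if $\kappa>X$ and soft otherwise. In Eq.~(\ref{count}), $L$ can be replaced by $L_X=\min(L,Y-X)$, because for $L>Y-X$ every emitted parton is counted with either choice. The variable $L_X$ depends only on the hard primaries. When these are held fixed, the soft primaries remain Poissonian.

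Let $H$ be the number of hard primaries in the observed hemisphere with $\eta<L_X$. By Eq.~(\ref{est}), the factorial cumulants of $n$ at fixed hard primaries are
\begin{align*}
K_1&=\int_0^X\! d\kappa\,a(\kappa)(L_X+X-\kappa)+\tfrac12 r\,a(0)X^2H+O(X^3)\\
&=A(X)\big[L_X+\tfrac12X(1+rH)\big]+O(X^3),\\
K_2&=L_X\int_0^X\! d\kappa\,a(\kappa)\,2\tilde m_1(\kappa,X)+O(X^4)=\tfrac13\,rX\,A(X)^2L_X+O(X^4),\\
K_k&=O(X^{2k-1}),\qquad k\ge3 .
\end{align*}
The orders of the remainders refer to averages over the hard primaries. In particular, a hard primary with $L_X<\eta<L_X+X$ adds $O(X^2)$ to $K_1$, and every moment of the number of such primaries is $O(X)$. It follows that
\[
\langle n(n-1)\cdots(n-q+1)\rangle=\Big\langle K_1^q+\tfrac12q(q-1)K_2K_1^{q-2}\Big\rangle+O(X^{q+2}).
\]

Two averages are needed. From Eq.~(\ref{sud}),
\[
\langle L_X^q\rangle=M_q-qXY^{q-1}e^{-hR(Y)}+O(X^2).
\]
For the second, use the Mecke formula \cite{lp}: the mean of a sum over Poisson points is the integral, with the Poisson density, of the mean summand with one point added. Adding a hard primary at $(\eta,\kappa)$ changes $L_X$ into $\min(L,Y-\kappa)$. Therefore
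\begin{align*}
\langle L_X^{q-1}H\rangle&=\int_X^Y\! d\kappa\,a(\kappa)\,\big\langle\min(L,Y-\kappa)^q\big\rangle\\
&=q\int_0^Y\ell^{q-1}\,[A(Y)-B(\ell)]\,e^{-hR(\ell)}d\ell+O(X).
\end{align*}
Collecting the terms,
\[
\langle n(n-1)\cdots(n-q+1)\rangle=A(X)^qM_q\Big[1+qX\big(\tau_q+\tfrac12rA(Y)\big)+O(X^2)\Big].
\]
Division by the $q$-th power of the case $q=1$ gives Eq.~(\ref{small}).

\medskip
For $R(Y)\to0$ one has $M_q\to Y^q$ and $s_q\to rq(q-1)/6Y$. The same values follow from $K_1$ and $K_2$ at any coupling for the winner-take-all axis. This is Eq.~(\ref{old}) for a gluon jet. For a quark jet the slope carries a factor $r=9/4$, absent in Ref.~\cite{low}, because the second parton of a correlated pair is emitted by a gluon.

At fixed coupling the first correction to the intercept is
\[
F_2(X\to0)=1+\frac{hC\alpha_s}{6\pi}\,Y^2+O(\alpha_s^2Y^4).
\]
This is a leading double logarithm, and it is not suppressed by $X$.

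The correlations responsible for it have a long range. For $X\to0$ the counted gluons are Poissonian with density $A(X)$ on $0<\eta<L$. The inclusive densities at distinct rapidities are therefore
\begin{equation}
\rho_q(\eta_1,\dots,\eta_q)\simeq A(X)^q\,e^{-hR(\max_i\eta_i)} .
\label{dens}
\end{equation}
For $\eta_1<\eta_2$ the normalized two-particle density is $e^{hR(\eta_1)}$, however large the separation.

\section{Factorial moments at high energy}

Take the one-loop coupling, $a(\kappa)=c/(\kappa+\kappa_0)$, with $c=4C/\beta_0$, $\beta_0=11-2n_f/3$ and $\kappa_0=\ln(Q_0/\Lambda)>0$. For every fixed $X>0$, for $h=1,2$, and for quark and gluon jets alike,
\begin{equation}
\lim_{Y\to\infty}F_q=\frac{\Gamma(1+q/2)}{\Gamma(3/2)^q}
=\frac4\pi,\ \frac6\pi,\ \frac{32}{\pi^2},\ \frac{60}{\pi^2}\quad{\rm for}\ q=2,3,4,5 .
\label{ray}
\end{equation}
The distribution of $x=n/\langle n\rangle$ converges to the Rayleigh density $\frac\pi2x\,e^{-\pi x^2/4}$. In the same limit Eq.~(\ref{old}) gives $F_q=1$.

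The slope in Eq.~(\ref{small}) has the limit
\begin{equation}
\lim_{Y\to\infty}M_1s_q=-q\Big\{\frac{1-b_q}{2}+\frac{r}{6h}\Big[\big(3q-h(q-1)\big)b_q-3\Big]\Big\},
\label{slope}
\end{equation}
where $b_q=\Gamma(\frac32)\,\Gamma(\frac{q+1}2)/\Gamma(1+\frac q2)$. This limit is negative for every $q\ge2$. At high enough energy each moment therefore rises as $p_t^{cut}$ decreases towards $Q_0$, which is opposite to Eq.~(\ref{old}).

\medskip\noindent{\it Derivation of Eq.~(\ref{ray}).}
Put $y=Y+\kappa_0$. Then $R(\ell)=c\int_0^\ell x\,dx/(y-x)\ge c\ell^2/2y$, and $R(t\sqrt y)\to ct^2/2$. Thus $L/\sqrt y$ has a Rayleigh limit, and by dominated convergence
\begin{equation}
M_q\simeq(2y/hc)^{q/2}\,\Gamma(1+q/2).
\label{Mq}
\end{equation}
It remains to show that $n$ becomes proportional to $L$.

The first step is the bound
\begin{equation}
\sup_{\kappa\le Y}\,\langle N(\kappa,X)^k\rangle\le Y^{o(1)}\qquad\hbox{for each }k .
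\label{bound}
\end{equation}
Label a gluon by its threshold $\mu$ and by $t=rA(\kappa)$. Only gluons with $\mu>0$ contribute to $N$. By Eq.~(\ref{g}), such daughters of a gluon have unit density in a subset of the rectangle $[0,t]\times[0,\mu]$.

Rescale $t$ and $\mu$ by reciprocal factors, so that $[0,rA(Y)]\times[0,X]$ becomes a square of side $w=\sqrt{rXA(Y)}$. A gluon with $v=t+\mu$ then has daughters at $v'<v$ with density at most $v-v'$. Hence $N$ is dominated by the full multiplicity of a cascade with $ra=1$ and hardness $v=2w$.

The factorial cumulants of this cascade obey $c_k''(v)=m_k(v)$, with $c_k(0)=c_k'(0)=0$. So $c_1=\cosh v-1$. For $k\ge2$, induction gives $c_k''=c_k+O(e^{kv})$ and hence $c_k=O(e^{kv})$. Since $A(Y)=O(\ln Y)$, one has $e^{2kw}=Y^{o(1)}$, which proves Eq.~(\ref{bound}).

Now fix $L=\ell$ and write $n=n_0+n_1$. Here $n_0$ is generated by the exponential in the second line of Eq.~(\ref{G}), and $n_1$ by the other two factors. As $r\ge1$, each of these two factors describes a number dominated by $N(Y-\ell,X)$. All moments of $n_1$ are therefore at most $Y^{o(1)}$.

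The ordinary cumulants of $n_0$ are $\ell\int_0^{Y-\ell}d\kappa\,a(\kappa)\langle N(\kappa,X)^k\rangle\le\ell\,Y^{o(1)}$. Its central moment of order $2k$ is thus at most $(1+\ell)^kY^{o(1)}$. Define
\[
D=\int_0^Y d\kappa\,a(\kappa)\,\langle N(\kappa,X)\rangle\ \ge\ A(X)>0 .
\]
The mean of $n_0$ differs from $D\ell$ by at most $\ell B(\ell)Y^{o(1)}$. Because $a(Y-x)$ increases with $x$, one has $\ell B(\ell)\le2R(\ell)$. By Eq.~(\ref{sud}), $hR(L)$ is dominated by a unit exponential variable, so its moments are bounded. Averaging over $L$ with Eq.~(\ref{Mq}) gives
\[
\big\langle(n-DL)^{2k}\big\rangle\le Y^{k/2+o(1)},\qquad\hbox{whereas}\qquad (DM_1)^{2k}\ge{\rm const}\cdot Y^k .
\]
Thus $n/\langle n\rangle-L/M_1$ tends to zero in every moment. Since $\langle n\rangle\to\infty$, the normalized factorial and ordinary moments have the same limit. Equation (\ref{ray}) follows from Eq.~(\ref{Mq}).

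\medskip\noindent{\it Derivation of Eq.~(\ref{slope}).}
In Eq.~(\ref{tau}), the second term and the region $\ell>y/2$ of the integral are exponentially small. Elsewhere $B(\ell)\le2c\ell/y$, and $B(\ell)\simeq c\ell/y$ for $\ell\sim\sqrt y$. By dominated convergence and Eq.~(\ref{Mq}), the integral is asymptotic to $cM_{q+1}/[(q+1)y]\simeq M_{q-1}/h$. Also $M_1M_{q-1}/M_q\to b_q$. Therefore
\[
M_1\tau_q\to b_q\Big[\frac{3+r(q-1)}6-\frac{rq}{2h}\Big].
\]
With $b_1=1$ this gives Eq.~(\ref{slope}).

To fix the sign, note that $b_2=\pi/4$, $b_3=2/3$ and $b_{q+2}=b_q(q+1)/(q+2)$. Hence $b_q<1$ for $q\ge2$. The product $(q+2)b_q$ equals $\pi$ at $q=2$ and $10/3$ at $q=3$. It grows under $q\to q+2$, since $(q+1)(q+4)>(q+2)^2$, and so always exceeds $3$. Finally $3q-h(q-1)\ge q+2$. Both terms in the braces of Eq.~(\ref{slope}) are therefore positive.

\medskip
The limit (\ref{ray}) is unchanged if each counted parton is replaced by an independent, identically distributed number of hadrons with positive mean and finite moments. Such a replacement adds relative fluctuations of order $\langle n\rangle^{-1/2}$ only.

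For the winner-take-all axis the cumulants of $n$ are $\int_0^Yd\kappa\,a(\kappa)(Y-\kappa)\langle N^k\rangle\le Y^{1+o(1)}$, and the mean is at least $A(X)(Y-X)$. For that axis, then, $F_q\to1$.

\section{Comparison with HERA and LEP results}

ZEUS used the photon axis, with the thrust axis as a cross-check \cite{zeus}. OPAL used the thrust axis in one hemisphere \cite{opal}. Equation (\ref{old}) is thus not the DLLA prediction for either measurement.

To see the size of the effect, take a quark jet with $n_f=3$, so that $c=16/27$, and choose $cy=3$. For $\Lambda=0.22$~GeV this means $E\Theta\approx35$~GeV, which corresponds to the ZEUS energy $E\approx23$~GeV with $\Theta\approx1.5$.

For $Q_0\to\Lambda$, with $x=\ell/y$ and $\nu=hcy$, one has $e^{-hR}=S(x)=(1-x)^\nu e^{\nu x}$ and $B=-c\ln(1-x)$. Put $I_k=\int_0^1x^kS\,dx$ and $J_k=-\int_0^1x^k\ln(1-x)S\,dx$. Then $M_q=qy^qI_{q-1}$, and the integral in Eq.~(\ref{tau}) equals $cy^qJ_{q-1}$. Expansion of $e^{\nu x}$ gives
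\[
I_0=\sum_{j\ge0}\frac{\nu^j\,\nu!}{(\nu+j+1)!},\qquad
J_0=\sum_{j\ge0}\frac{\nu^j\,\nu!}{(\nu+j+1)!}\sum_{i=\nu+1}^{\nu+j+1}\frac1i .
\]
The pair $(I_0,J_0)$ is $(0.52485,\,0.21717)$ for $\nu=3$ and $(0.40851,\,0.12476)$ for $\nu=6$. The identity $(1-x)S'=-\nu xS$ gives the remaining integrals:
\[
\nu I_{k+1}=\delta_{k0}+kI_{k-1}-(k+1)I_k,\qquad
\nu J_{k+1}=I_k+kJ_{k-1}-(k+1)J_k .
\]
The results are listed in Table~1.

\begin{table}[h]
\centering
\begin{tabular}{l|cccc|cccc}
axis & $F_2$ & $F_3$ & $F_4$ & $F_5$ & $s_2$ & $s_3$ & $s_4$ & $s_5$\\ \hline
winner-take-all & 1 & 1 & 1 & 1 & 0.15 & 0.44 & 0.89 & 1.48\\
thrust & 1.15 & 1.44 & 1.91 & 2.64 & $-0.12$ & $-0.25$ & $-0.36$ & $-0.43$\\
photon & 1.18 & 1.55 & 2.19 & 3.27 & 0.00 & 0.05 & 0.16 & 0.36
\end{tabular}
\caption{Intercepts $F_q(X\to0)$ and slopes $s_q$ for a quark jet with $E\Theta\approx35$~GeV, in the limit $Q_0\to\Lambda$. The first row is also the result without recoil.}
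\end{table}

At this energy the intercepts already lie well above unity for both experimental axes. For the thrust axis all four slopes are negative. For the photon axis $F_2$ is flat and the higher slopes are reduced, but the change of sign requires higher energy. OPAL \cite{opal} notes that the parton-level ARIADNE moments of Ref.~\cite{low} level off somewhat above unity, as Eq.~(\ref{small}) leads one to expect.

These results do not amount to a quantitative description of the data, and no fit has been made. All of them hold in the DLLA, and the limit (\ref{ray}) has not been proved beyond it. At HERA the mean plateau length $M_1$ is only two to three units. Energy conservation and short-range correlations, including Bose-Einstein correlations, can then compete with recoil. Indeed, the parton-level ARIADNE curves shown by ZEUS \cite{proc} contain recoil but do not reproduce the observed rise, so hadronization remains important there. The discrepancy for the spherical cut $p<p^{cut}$ is not affected by recoil.

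What has been shown is that moments above unity at small $p_t^{cut}$, and their rise at sufficiently high energy, are themselves predictions of the coherent cascade. The recoil contribution can be isolated by measuring the long-range correlation (\ref{dens}), or by repeating the analysis with the winner-take-all axis, for which it vanishes in the DLLA.

\begin{thebibliography}{99}
\bibitem{lphd} Ya.I. Azimov, Yu.L. Dokshitzer, V.A. Khoze and S.I. Troyan, Z. Phys. C {\bf 27}, 65 (1985).
\bibitem{low} S. Lupia, W. Ochs and J. Wosiek, Nucl. Phys. B {\bf 540}, 405 (1999), hep-ph/9804419.
\bibitem{proc} M. Adamus, S. Chekanov, K. Olkiewicz and L. Zawiejski, {\it Multiplicity Fluctuations and Bose-Einstein Correlations in DIS at HERA}, hep-ph/0111458.
\bibitem{zeus} ZEUS Collaboration, Phys. Lett. B {\bf 510}, 36 (2001), hep-ex/0104036.
\bibitem{opal} OPAL Collaboration, Phys. Lett. B {\bf 638}, 30 (2006), hep-ex/0604003.
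\bibitem{dms} Yu.L. Dokshitzer, G. Marchesini and G.P. Salam, {\it Revisiting non-perturbative effects in the jet broadenings}, hep-ph/9812487.
\bibitem{ds} M. Dasgupta and G.P. Salam, Eur. Phys. J. C {\bf 24}, 213 (2002), hep-ph/0110213.
\bibitem{mw} G. Marchesini and B.R. Webber, Nucl. Phys. B {\bf 238}, 1 (1984).
\bibitem{book} Yu.L. Dokshitzer, V.A. Khoze, A.H. Mueller and S.I. Troyan, {\it Basics of Perturbative QCD} (Editions Fronti\`eres, 1991).
\bibitem{wta} D. Bertolini, T. Chan and J. Thaler, JHEP {\bf 04}, 013 (2014); A.J. Larkoski, D. Neill and J. Thaler, JHEP {\bf 04}, 017 (2014).
\bibitem{lp} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Theorem 4.1.
\end{thebibliography}

\end{document}
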